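**This paper falls short of the goal you set.** I could not settle full reality for flag manifolds, a #P rule in K-theory or in other Lie types, or an FPRAS for all Littlewood–Richardson coefficients. It proves the two-solution case of the reality and rationality problem, over every field.

```latex
\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newenvironment{defn}{\begin{definition}\sl}{\end{definition}}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newtheorem{example}[thm]{Example}
\newenvironment{ex}{\begin{example}\rm}{\end{example}}

\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
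\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Fl}{{\mathit{Fl}}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title[Pairs of solutions to Schubert problems]{Pairs of solutions to
Schubert problems\\ on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a pair of solutions to a general Schubert problem on a flag
manifold is determined, up to monodromy, by the dimensions in which the two
solutions meet inside each given subspace.
Each resulting family of pairs is stably rational and stays irreducible in
every characteristic.
Thus primitivity and double transitivity of Schubert Galois groups do not
depend on the field, and any two solutions can be made rational over any
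infinite field.
In particular, problems with at most three solutions are fully real.
\end{abstract}

\maketitle

\section*{Introduction}

A basic open problem in the Schubert calculus is to decide over which fields
the solutions to a Schubert problem on a flag manifold can all be found.
A structure constant $c^w_{u\,v}$ for Schubert polynomials is the number of
flags having prescribed positions with respect to three general flags.
One asks whether the three flags may be chosen over a field $k$ so that every
flag being counted is defined over $k$.
The problem is then {\em enumerative over $k$}, or {\em fully real} when
$k=\RR$.
Sottile asked whether every Schubert problem on a flag manifold is fully
real~\cite[Question~1]{So00a}.

Answers have usually come from geometric versions of multiplication rules.
Problems made of divisor conditions, which are governed by Monk's formula, are
fully real~\cite{So00b}.
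Vakil's geometric Littlewood-Richardson rule~\cite{Va06a} shows that Schubert
problems on Grassmannians are enumerative over $\RR$ and over large finite
fields~\cite{Va06b}.
For flag manifolds, only special rules were known for many years, such as the
Pieri formula and the identities which Bergeron and Sottile showed to be
equivalent to it~\cite{BS}.

There are now non-negative formulas for all of the $c^w_{u\,v}$, due to Spink
and Tewari~\cite{ST}, to Lam~\cite{Lam}, and to Hodges and Yin~\cite{HY}.
The last of these is geometric, and its authors also prove that general
Schubert cells meet transversally in every characteristic.
This does not decide where the solutions are defined.
Their degeneration ends in binomial systems, which may have degree greater
than one and then need not split over the ground field.

Our goal is to answer the question for two solutions at a time, for all
Schubert problems on all flag manifolds of type $A$.
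We show that the space of instances with two marked solutions is a union of
open subsets of vector bundles, once bases are chosen in the given subspaces.
Its components are therefore stably rational, and they are told apart by an
array of dimensions.
Combined with the transversality theorem of~\cite{HY}, this shows that no
component breaks up modulo any prime.
The two solutions may belong to different Schubert problems posed on the same
flags.

This is less than a solution of the problem above.
We obtain all of the solutions only when two of them determine the rest, and
we do not settle Sottile's question in general.

The tools are not new.
The passage between Schubert problems and subrepresentations of quivers is
standard, see~\cite{CB,DSW}.
Lusztig~\cite{Lu} stratified pairs of filtrations of a representation by
their relative position at each vertex, in his work on canonical bases, and
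we use the same stratification.
The closest earlier work is that of Sottile and White~\cite{SW}, who studied
pairs of solutions to prove double transitivity for families of Schubert
problems on Grassmannians.
What we add is the treatment of all flag manifolds over $\ZZ$, and its
consequences for fields of definition.

The plan of the paper is this.
Section~1 gives background and states our results.
In Section~2, we construct the space of solutions over $\ZZ$ and compare
Galois groups over different fields.
In Section~3, we describe pairs of solutions by linear equations.
Section~4 contains the proofs of the main results.

\section{Preliminaries}

Fix positive integers $n$ and $s$, and set $N:=\binom{n}{2}$.
Let $\Fl$ be the scheme over $\ZZ$ of complete flags
$F=(F_1\subset\cdots\subset F_n)$ in $n$-space.
For $w$ in the symmetric group ${\mathcal S}_n$, set
$$
  r_w(a,b)\ :=\ \#\{j\leq a\mid w(j)\geq n+1-b\}.
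$$
Given a flag $E$ over a field, the {\em Schubert variety} $\Omega_w(E)$
consists of the flags $F$ with
\begin{equation}\label{eq:schubert}
  \dim (F_a\cap E_b)\ \geq\ r_w(a,b)\qquad\mbox{for all }a,b.
\end{equation}
It has codimension $\ell(w)$.
The {\em Schubert cell} $\Omega^\circ_w(E)$ is the open subset where equality
holds throughout.

A {\em Schubert problem} is a list $\bw=(w_1,\ldots,w_s)$ with
$\sum_i\ell(w_i)=N$.
An {\em instance} is a point $E=(E^1,\ldots,E^s)$ of $X:=\Fl^s$, and a
{\em solution} is a point of $\bigcap_i\Omega_{w_i}(E^i)$.
Write $c_\bw$ for the number of solutions to a general complex instance.
If $\omega_0$ is the longest permutation, then $c^w_{u\,v}=c_\bw$ for
$\bw=(u,v,\omega_0w)$.
Problems on partial flag manifolds are included.
Pull the conditions back to $\Fl$, and strengthen the first by asking that the
missing subspaces be those induced by $E^1$.

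\begin{defn}
An instance $E$ over a field $k$ is {\em regular} if, for every Schubert
problem $\bw$, each solution over $\overline{k}$ lies in all of the cells
$\Omega^\circ_{w_i}(E^i)$, and these cells meet transversally there.
\end{defn}

In characteristic zero, general instances are regular by Kleiman's
theorem~\cite{Kl}.
We need this in every characteristic.\medskip

\noindent{\bf Transversality} (Theorem~1.3 of~\cite{HY}){\bf .}
{\em
Let $\bw$ be a Schubert problem, and let $E^1,\ldots,E^s$ be general flags
over an algebraically closed field of any characteristic.
Then $\bigcap_i\Omega_{w_i}(E^i)=\bigcap_i\Omega^\circ_{w_i}(E^i)$, and the
cells meet transversally at every point of this intersection.
}\medskip

The {\em generic instance} over $k$ is the generic point of $X_k$, which is
defined over the function field $k(X)$.
Let $\Sigma_\bw$ be its set of solutions over an algebraic closure of $k(X)$.
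These are separable over $k(X)$, and we write $G_k$ for the Galois group,
acting on the disjoint union of the sets $\Sigma_\bw$.
The image of $G_\CC$ in the permutations of $\Sigma_\bw$ is the usual Galois
or monodromy group of $\bw$~\cite{Ha,Va06b}.
In Section~2, we identify the sets $\Sigma_\bw$ for different fields so that
\begin{equation}\label{eq:inclusion}
  G_{\overline{k}}\ \subset\ G_k\ \subset\ G_\QQ .
\end{equation}

\begin{defn}
Let $F$ and $F'$ be solutions to Schubert problems $\bw$ and $\bw'$ for the
same instance $E$.
The {\em type} of $(F,F')$ is the array
$$
  \dim(F_a\cap F'_{a'}\cap E^i_b),\qquad
  1\leq a,a',b\leq n,\quad 1\leq i\leq s .
$$
\end{defn}

Each entry involves only one of the given flags.
We allow $\bw=\bw'$.
We now state our results.

\begin{thm}\label{thm:orbits}
Let $\bw,\bw'$ be Schubert problems and let $k$ be any field.
\begin{enumerate}
\item Two pairs in $\Sigma_\bw\times\Sigma_{\bw'}$ lie in the same orbit of
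      $G_k$ if and only if they have the same type.
\item The groups $G_k$ and $G_\QQ$ have the same orbits on
      $\Sigma_\bw\times\Sigma_{\bw'}$, and the set of types which occur does
      not depend on $k$.
\end{enumerate}
\end{thm}

Let $P$ be the scheme over $\ZZ$ of triples $(E,F,F')$, where $E$ is a regular
instance and $F,F'$ are solutions to $\bw,\bw'$.
It is constructed in Section~2.
Its connected components correspond to the orbits of $G_\QQ$ on
$\Sigma_\bw\times\Sigma_{\bw'}$.

\begin{thm}\label{thm:rational}
Let $Z$ be a connected component of $P$.
For every field $k$, the variety $Z_k$ is geometrically irreducible and is
stably rational over $k$.
It has a $k$-point when $k$ is infinite, and also when $k$ is finite with more
elements than a bound depending only on $n$ and $s$.
\end{thm}

\begin{cor}\label{cor:primitive}
The rank, subdegrees, and systems of blocks of the Galois group of a Schubert
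problem are the same over every field.
In particular, if it is primitive or doubly transitive over one field, then it
is so over all fields.
\end{cor}

\begin{cor}\label{cor:enumerative}
Let $\bv$ be a Schubert problem.
Suppose there are Schubert problems $\bw,\bw'$ and a pair in
$\Sigma_\bw\times\Sigma_{\bw'}$ whose stabilizer in $G_\QQ$ acts trivially on
$\Sigma_\bv$.
Then $\bv$ has the same Galois group over every field.
It is enumerative over every infinite field, including $\QQ$ and $\RR$, and
over every sufficiently large finite field.

The hypothesis holds if $c_\bv\leq 3$, or if $c_\bv$ is prime and $G_\QQ$ acts
on $\Sigma_\bv$ through a solvable group.
\end{cor}

\begin{cor}\label{cor:moments}
For an instance $E$ over $\FF_q$, let $\nu_\bw(E)$ be the number of solutions
to $\bw$ defined over $\FF_q$.
If $\rho$ is the number of types in $\Sigma_\bw\times\Sigma_{\bw'}$, then
$$
  q^{-sN}\sum_{E\ {\rm regular}}\nu_\bw(E)\,\nu_{\bw'}(E)\ =\ \rho+O(q^{-1}).
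$$
The implied constant depends only on $n$ and $s$, and not on the
characteristic.
\end{cor}

These are proven in Section~4.

\begin{ex}
The space of instances with one marked solution is rational, for elementary
reasons.
Our theorems do not follow formally from this and from transversality.
Consider the equation $x^3+x=t$.
Its total space is a line, and it is separable in every characteristic.
Pairs of distinct solutions form the conic
$$
  x^2+xy+y^2+1\ =\ 0 .
$$
This has no real points.
In characteristic $3$ it becomes $(x-y)^2+1=0$, a pair of lines conjugate over
$\FF_3$.
By Theorem~\ref{thm:rational}, neither phenomenon occurs for a Schubert
problem.
\end{ex}

\section{Schubert problems over the integers}

Pairs of flags $(F,E)$ in a given relative position form a locally closed
subscheme of $\Fl\times\Fl$.
Under either projection, it is a Zariski locally trivial bundle over $\Fl$
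whose fiber is a Schubert cell, an affine space over $\ZZ$.
Over this subscheme, the intersections $F_a\cap E_b$ are subbundles, and
locally there is a basis of which each $F_a$ and each $E_b$ is spanned by a
subset.
The same is true for pairs of partial flags.
These facts are the Bruhat decomposition over $\ZZ$.

\begin{lem}\label{lem:etale}
The regular instances are the points of an open subscheme $U\subset X$, and
$U_k\neq\emptyset$ for every field $k$.
For each Schubert problem $\bw$, the solutions form a finite \'etale cover
$Y_\bw\to U$ of degree $c_\bw$.
\end{lem}

\noindent{\bf Proof. }
Let $I_\bw\subset\Fl\times X$ be the closed set of $(F,E)$ with
$F\in\Omega_{w_i}(E^i)$ for all $i$, given its reduced structure.
Let $I_\bw^\circ$ be the open subscheme where $F$ lies in all of the cells.
Projection to $F$ makes $I^\circ_\bw$ a bundle over $\Fl$ of affine spaces of
dimension
$$
  \sum_i\,(N-\ell(w_i))\ =\ (s-1)N .
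$$
Thus $I^\circ_\bw$ and $X$ are both smooth over $\ZZ$ of relative dimension
$sN$.
It follows that $I^\circ_\bw\to X$ is \'etale at $(F,E)$ exactly when its
differential there is injective.
The kernel of this differential is the intersection of the tangent spaces at
$F$ of the cells $\Omega^\circ_{w_i}(E^i)$.
As their codimensions sum to $N$, it vanishes exactly when they are
transverse.

Let $B_\bw\subset I_\bw$ be the complement of the \'etale locus of
$I_\bw^\circ\to X$.
This is closed, and so is its image in $X$, since $\Fl$ is proper.
Let $U$ be the complement of these images for the finitely many $\bw$.
Its points are the regular instances, and Transversality says that
$U_k\neq\emptyset$ for every $k$.
The restriction $Y_\bw$ of $I_\bw$ to $U$ is proper and \'etale over $U$, so
it is finite.
Since $U$ is connected, its degree may be computed at a complex point.
\QED

Set $P:=Y_\bw\times_U Y_{\bw'}$.
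It is finite and \'etale over $U$, hence smooth over $\ZZ$.

The schemes $U$ and $U_k$ are normal and irreducible.
For such a scheme, the absolute Galois group of the function field maps onto
the \'etale fundamental group~\cite[V.8.2]{SGA}.
Hence $G_\QQ$ is the image of $\pi_1(U)$ acting on a geometric fiber of
$\coprod_\bw Y_\bw$, and $G_k$ is the image of $\pi_1(U_k)$.
A choice of \'etale path in $U$ identifies the fibers over two base points.
The morphisms $U_{\overline{k}}\to U_k\to U$ then give the
inclusions~(\ref{eq:inclusion}).
A different path changes the identification by an element of $G_\QQ$, which
does not affect our statements.

The orbits of $G_k$ on $\Sigma_\bw\times\Sigma_{\bw'}$ correspond to the
connected components of $P_k$.
These are also its irreducible components, as $P_k$ is smooth.
The orbits of $G_\QQ$ correspond both to the components of $P_\QQ$ and to
those of $P$.

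\section{Pairs of solutions and vector bundles}

If we fix two flags $F,F'$, then the flags $E^i$ in the required positions
form an intersection of two Schubert cells, which may be reducible.
We make these conditions linear by choosing a basis of every subspace $E^i_b$
separately.

Let $Q$ be the quiver with vertices $(i,b)$ for $1\leq i\leq s$ and
$1\leq b\leq n$, where the vertices $(i,n)$ are identified with a single
{\em center}.
Its arrows are $(i,b)\to(i,b{+}1)$ for $b<n$.
To the vertex $v=(i,b)$ attach $V_v:=\ZZ^b$.
Let $\cA$ be the affine space over $\ZZ$ of collections $f$ of linear maps
$V_v\to V_{v'}$, one for each arrow $v\to v'$, and let $D$ be its relative
dimension.

When all of these maps are injective, let $E^i_b$ be the image of $V_{(i,b)}$
at the center.
This defines an instance $E(f)$.
To give $f$ is the same as to give $E(f)$ together with a basis of each
$E^i_b$ with $b<n$.
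Thus
$$
  \widetilde{U}\ :=\ \{f\in\cA\mid f\mbox{ is injective and }E(f)\in U\}
$$
is open in $\cA$, and is a Zariski locally trivial principal bundle over $U$
for the group $H:=\prod_{i}\prod_{b<n}GL_b$.
Set $\widetilde{P}:=P\times_U\widetilde{U}$.

\begin{defn}
A {\em $\bw$-filtration} $\Phi$ consists of a chain of subspaces
$\Phi^v_1\subset\cdots\subset\Phi^v_n=V_v$ at each vertex $v=(i,b)$, with
$\dim\Phi^v_a=r_{w_i}(a,b)$.
It is {\em compatible} with $f\in\cA$ if $f(\Phi^v_a)\subset\Phi^{v'}_a$ for
every arrow $v\to v'$ and every $a$.
\end{defn}

The chains may have repetitions.
Since $r_w(a,n)=a$, the chain at the center is a complete flag.
The $\bw$-filtrations form a product $\cF_\bw$ of flag varieties.

\begin{lem}\label{lem:filtration}
Let $f$ be a point of $\widetilde{U}$ over a field.
Taking the flag at the center is a bijection from the $\bw$-filtrations
compatible with $f$ to the solutions of $\bw$ for the instance $E(f)$.
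Its inverse sends $F$ to the filtration in which $\Phi^{(i,b)}_a$ is the
inverse image of $F_a\cap E^i_b$.
\end{lem}

\noindent{\bf Proof. }
Suppose $\Phi$ is compatible with $f$, and let $F$ be its flag at the center.
Then $f$ embeds $\Phi^{(i,b)}_a$ in $F_a\cap E^i_b$, so $F$
satisfies~(\ref{eq:schubert}) for each $i$ and is a solution.
As $E(f)$ is regular, equality holds in~(\ref{eq:schubert}).
Thus $\Phi^{(i,b)}_a$ is the entire inverse image of $F_a\cap E^i_b$.
Conversely, a solution lies in the cells, so these inverse images have the
required dimensions.
They are compatible with $f$ by construction.
\QED

Let $\Phi\in\cF_\bw$ and $\Phi'\in\cF_{\bw'}$.
Their {\em relative position} $\tau$ is the array of numbers
$\dim(\Phi^v_a\cap\Phi'^{\,v}_{a'})$.
There are finitely many relative positions.
By Lemma~\ref{lem:filtration}, the type of a pair of solutions is the relative
position of the corresponding filtrations.

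Let $\cO_\tau\subset\cF_\bw\times\cF_{\bw'}$ be the scheme of pairs in
relative position $\tau$.
It is a product, over the vertices of $Q$, of the schemes described at the
start of Section~2.
Define
$$
  \cV_\tau\ :=\ \{(f,\Phi,\Phi')\in\cA\times\cO_\tau\mid
     \Phi\mbox{ and }\Phi'\mbox{ are compatible with }f\}.
$$

\begin{lem}\label{lem:bundle}
The scheme $\cV_\tau$ is a vector bundle over $\cO_\tau$.
It is smooth over $\ZZ$, of some relative dimension $d_\tau$.
For every field $k$, the variety $\cV_{\tau,k}$ is geometrically irreducible
and rational over $k$.
The number $\#\cV_\tau(\FF_q)$ is a monic polynomial in $q$ of degree
$d_\tau$.
\end{lem}

\noindent{\bf Proof. }
Locally on $\cO_\tau$, each $V_v$ has a basis adapted to both $\Phi^v$ and
$\Phi'^{\,v}$.
This gives a decomposition $V_v=\bigoplus_\alpha V_v^\alpha$, indexed by
$\alpha=(j,j')\in\{1,\ldots,n\}^2$, with
$$
  \Phi^v_a\ =\ \bigoplus_{j\leq a}V_v^{(j,j')}
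  \qquad\mbox{and}\qquad
  \Phi'^{\,v}_{a'}\ =\ \bigoplus_{j'\leq a'}V_v^{(j,j')}.
$$
The ranks of the summands are determined by $\tau$.
Order the indices componentwise.
A map $V_v\to V_{v'}$ preserves both filtrations if and only if its block
$V_v^\alpha\to V_{v'}^\beta$ vanishes whenever $\beta\not\leq\alpha$.
In these bases, $\cV_\tau$ is therefore defined by the vanishing of a fixed
set of matrix entries, and so it is a vector bundle.

The remaining statements follow, as $\cO_\tau$ is a Zariski locally trivial
bundle of affine spaces over $\cF_\bw$, a product of flag varieties.
\QED

Let $\cV^\circ_\tau\subset\cV_\tau$ be the open subscheme where
$f\in\widetilde{U}$.
It may be empty.

\begin{prop}\label{prop:strata}
For every field $k$, the variety $\widetilde{P}_k$ is a disjoint union of
locally closed subvarieties isomorphic over $k$ to the $\cV^\circ_{\tau,k}$.
The piece $\cV^\circ_{\tau,k}$ is the locus of pairs of type $\tau$.
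\end{prop}

\noindent{\bf Proof. }
Over $P$, the intersections $F_a\cap E^i_b$ and $F'_{a}\cap E^i_b$ are
subbundles, because $F$ and $F'$ lie in the Schubert cells.
The filtrations of Lemma~\ref{lem:filtration} thus define a morphism
$$
  \widetilde{P}_k\ \longrightarrow\
  (\widetilde{U}\times\cF_\bw\times\cF_{\bw'})_k .
$$
Its composition with the projection to $(\widetilde{U}\times\Fl\times\Fl)_k$
is a closed immersion, so it is itself a closed immersion.
By Lemma~\ref{lem:filtration}, the geometric points of its image are exactly
the triples $(f,\Phi,\Phi')$ in which both filtrations are compatible with
$f$.
The $\cV^\circ_{\tau,k}$ are locally closed subschemes of the same product,
and they partition this set of points.
They are reduced, by Lemma~\ref{lem:bundle}, so they are subschemes of the
image.
\QED

\begin{rem}
The dimension $d_\tau$ is easily read from $\tau$.
Let $\tau^\alpha$ be the vector of ranks of the $V^\alpha_v$ as $v$ varies,
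and let
$\langle x,y\rangle=\sum_v x_vy_v-\sum_{v\to v'}x_vy_{v'}$
be the Euler form of $Q$.
The blocks with $\beta\not\leq\alpha$ at the vertices count the dimension of
$\cO_\tau$, and those on the arrows count the equations.
Hence
$$
  d_\tau\ -\ D\ =\
  \sum_{\beta\not\leq\alpha}\langle\tau^\alpha,\tau^\beta\rangle .
$$
We will see that this sum vanishes for every type which occurs at the generic
instance.
\end{rem}

\section{Proofs of the main results}

For a field $k$, let $\cT_k$ be the set of relative positions $\tau$ with
$d_\tau=D$ and $\cV^\circ_{\tau,k}\neq\emptyset$.
Note that $\cT_k=\cT_{\overline{k}}$.

\begin{lem}\label{lem:components}
Sending a component of $P_k$ to the type at its generic point is a bijection
onto $\cT_k$.
Each component is geometrically irreducible and stably rational over $k$.
\end{lem}

\noindent{\bf Proof. }
The map $\widetilde{P}_k\to P_k$ is a Zariski locally trivial bundle whose
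fiber $H_k$ is open in an affine space.
Thus the components of $P_k$ correspond to those of $\widetilde{P}_k$, and
corresponding components are stably birational over $k$.

The variety $\widetilde{P}_k$ is \'etale over $\widetilde{U}_k$, so it is
smooth of pure dimension $D$.
By Proposition~\ref{prop:strata} and Lemma~\ref{lem:bundle}, it is partitioned
into finitely many locally closed pieces $\cV^\circ_{\tau,k}$, and a non-empty
piece is irreducible of dimension $d_\tau$.
The generic point of a component lies in exactly one piece, which is then
dense in that component and has dimension $D$.
Conversely, a non-empty piece of dimension $D$ is dense in exactly one
component.
This gives the bijection.
The piece $\cV^\circ_{\tau,k}$ is a dense open subset both of its component
and of $\cV_{\tau,k}$, and the latter is geometrically irreducible and
rational.
\QED

\begin{lem}\label{lem:independent}
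For every field $k$, we have $\cT_k=\cT_\QQ$.
If $Z$ is a connected component of $P$, then $Z_k$ is a single component of
$P_k$.
\end{lem}

\noindent{\bf Proof. }
Let $\tau\in\cT_k$.
Then $\cV^\circ_\tau$ is non-empty.
It is flat over $\ZZ$, being open in $\cV_\tau$, and so its fiber over $\QQ$
is non-empty.
Since $d_\tau$ does not depend on the field, $\tau\in\cT_\QQ$.
Thus $\cT_k\subset\cT_\QQ$.

By Section~2 and Lemma~\ref{lem:components}, the scheme $P$ has $\#\cT_\QQ$
connected components.
Each such component $Z$ is finite and \'etale over the connected scheme $U$,
and so it maps onto $U$.
Since $U_k\neq\emptyset$ by Lemma~\ref{lem:etale}, each $Z_k$ is a non-empty
union of components of $P_k$.
Hence $\#\cT_k\geq\#\cT_\QQ$.
We conclude that $\cT_k=\cT_\QQ$, and that each $Z_k$ is exactly one
component.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:orbits}. }
The orbits of $G_k$ are the components of $P_k$, and the pairs in an orbit
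have the type of the generic point of that component.
Thus (1) is the first statement of Lemma~\ref{lem:components}, and (2) is
Lemma~\ref{lem:independent}.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:rational} and
Corollary~\ref{cor:moments}. }
By Lemmas~\ref{lem:components} and~\ref{lem:independent}, $Z_k$ is
geometrically irreducible and stably rational.
If $k$ is infinite, its $k$-points are therefore Zariski dense.

For finite fields, we use an elementary bound.
A fixed scheme of finite type over $\ZZ$ whose fibers have dimension at most
$m$ has $O(q^m)$ points over $\FF_q$, uniformly in $q$.

Let $\tau\in\cT_\QQ$ be the type of $Z_\QQ$, and let $\widetilde{Z}$ be the
inverse image of $Z$ in $\widetilde{P}$.
The scheme $\cV^\circ_\tau$ is integral and maps to $\widetilde{P}$, so it
maps into the component $\widetilde{Z}$.
By Lemma~\ref{lem:independent}, its fiber over any field is non-empty.
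That fiber is then dense in the fibers of both $\widetilde{Z}$ and $\cV_\tau$.
So the complements of $\cV^\circ_\tau$ in these two schemes are constructible
sets whose fibers have dimension less than $D$.
Lemma~\ref{lem:bundle} now gives
$\#\widetilde{Z}(\FF_q)=q^D+O(q^{D-1})$.
Dividing by $\#H(\FF_q)$, a monic polynomial in $q$ of degree $D-sN$, we
obtain
$$
  \#Z(\FF_q)\ =\ q^{sN}+O(q^{sN-1}).
$$
This is positive for large $q$.
There are finitely many $\bw$, $\bw'$, and $Z$ for given $n$ and $s$, so the
constants depend only on $n$ and $s$.
Summing over the $\rho$ components of $P$ proves Corollary~\ref{cor:moments}.
\QED

\noindent{\bf Proof of Corollary~\ref{cor:primitive}. }
Take $\bw'=\bw$ in Theorem~\ref{thm:orbits}(2).
The rank is the number of orbits on $\Sigma_\bw\times\Sigma_\bw$, and the
subdegrees are their sizes divided by $c_\bw$.
A system of blocks is an equivalence relation on $\Sigma_\bw$ which is a union
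of these orbits.
\QED

\noindent{\bf Proof of Corollary~\ref{cor:enumerative}. }
Let $S\subset G_\QQ$ be the stabilizer of the given pair, and let $Z$ be the
component of $P$ corresponding to its orbit.
By Theorem~\ref{thm:orbits}(2), $G_k$ is transitive on this orbit, so
$G_\QQ=G_k\cdot S$.
As $S$ acts trivially on $\Sigma_\bv$, the groups $G_k$ and $G_\QQ$ induce the
same permutations of $\Sigma_\bv$.

The image of $\pi_1(Z)$ in $G_\QQ$ is $S$.
Hence $Y_\bv\times_U Z$ is a disjoint union of $c_\bv$ copies of $Z$.
A $k$-point of $Z$ thus gives a regular instance over $k$ for which all
$c_\bv$ solutions to $\bv$ are defined over $k$.
Such points exist by Theorem~\ref{thm:rational}.

For the last statement we may assume $c_\bv\geq 2$.
Take $\bw=\bw'=\bv$ and any pair of distinct solutions.
If $c_\bv\leq3$, a permutation fixing both of them is trivial.
If $c_\bv$ is prime, note that $G_\QQ$ is transitive on $\Sigma_\bv$, as
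$I^\circ_\bv$ is irreducible.
By a theorem of Galois, a solvable transitive group of prime degree $p$
consists of affine maps of $\FF_p$, and such a map fixing two points is the
identity.
\QED

\begin{ex}
Consider the $4$-planes in $8$-space which meet each of four general
$4$-planes in dimension two.
This problem is due to Derksen, see~\cite{Va06b}.
Exactly four $2$-planes meet each of the given $4$-planes in a line, and the
six solutions are the sums of two of these.
The Galois group is ${\mathcal S}_4$ acting on $2$-element subsets.
It has three orbits on pairs, and they are separated by the single entry
$\dim(F_4\cap F'_4)\in\{4,2,0\}$ of the type.
A pair with $\dim(F_4\cap F'_4)=2$ has trivial stabilizer in
${\mathcal S}_4$, so Corollary~\ref{cor:enumerative} applies.
\end{ex}

The argument stops at two solutions because of Lemma~\ref{lem:bundle}.
Two flags have a common adapted basis and finitely many relative positions.
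Three flags have neither property in general, and the space of maps preserving
three filtrations may change dimension with their moduli.
We ask:\medskip

\noindent{\bf Question:}
{\em
Does every component of the space of regular instances with three marked
solutions have a real point?
Is $G_k=G_\QQ$ for every field $k$?
}

\end{document}
```
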